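# A one-formula proof of the trace-class theorem for α-modulation symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi, Sugimoto and Tomita proved that a pseudo-differential operator is of trace class if its symbol lies in the product α-modulation space $M^{(1,1),(1,1)}_{(\alpha n/2,\alpha n/2),(\alpha,\alpha)}$, $0\le\alpha\le1$. We give a short proof. Inserting two indicator functions into the defining integral of the kernel writes each frequency block as an integral of rank-one operators, and Plancherel's theorem does the rest. The same formula proves their theorem on commutators with Lipschitz functions, and lowers the smoothness required in $\xi$ from $\alpha n+1$ to the optimal value $\alpha n/2+1$.

## 1. The theorem

We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The open unit ball of $\mathbb R^n$ is $B$, the $L^p$ norm is $\|\cdot\|_p$, and the trace norm of operators on $L^2(\mathbb R^n)$ is $\|\cdot\|_{\mathcal I_1}$. The *spectrum* of a function is the support of its Fourier transform.

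For $\sigma\in L^1(\mathbb R^{2n})$, the operator
$$\sigma(X,D)f(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}\sigma(x,\xi)\hat f(\xi)\,d\xi,\qquad f\in\mathcal S(\mathbb R^n),$$
has the kernel
$$K(x,y)=(2\pi)^{-n}\int e^{i(x-y)\cdot\xi}\sigma(x,\xi)\,d\xi. \tag{1}$$

We use the definitions of [KST]. Let $0\le\alpha\le1$. An *α-covering* is a countable covering $\mathcal Q$ of $\mathbb R^n$ such that, uniformly in $Q\in\mathcal Q$:

- $Q$ meets at most $n_0$ members of $\mathcal Q$;
- $|Q|\asymp\langle\xi\rangle^{\alpha n}$ for all $\xi\in Q$;
- the circumradius $R_Q$ and the inradius $r_Q$ satisfy $R_Q\lesssim r_Q$.

Since $|B|r_Q^n\le|Q|\le|B|R_Q^n$, we have
$$r_Q\asymp R_Q\asymp\langle\xi\rangle^\alpha\qquad(\xi\in Q). \tag{2}$$

Fix points $x_Q,\xi_Q\in Q$ and functions $\psi_Q\in\mathcal S(\mathbb R^n)$ with $\operatorname{supp}\psi_Q\subset Q$, $\sum_Q\psi_Q=1$ and $\sup_Q\|\mathcal F^{-1}\psi_Q\|_1<\infty$. For $\sigma\in\mathcal S'(\mathbb R^{2n})$ put
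$$\sigma_{Q,Q'}=\psi_Q(D_x)\psi_{Q'}(D_\xi)\sigma,\qquad
\|\sigma\|_{M(s_1,s_2)}=\sum_{Q,Q'\in\mathcal Q}\langle x_Q\rangle^{s_1}\langle\xi_{Q'}\rangle^{s_2}\|\sigma_{Q,Q'}\|_1.$$
This norm defines the space $M^{(1,1),(1,1)}_{(s_1,s_2),(\alpha,\alpha)}$, which we abbreviate to $M(s_1,s_2)$. If $s_1,s_2\ge0$ and $\sigma\in M(s_1,s_2)$, then $\sum\sigma_{Q,Q'}$ converges absolutely in $L^1$. Its sum is $\sigma$, because $\{\psi_Q\}$ is a locally finite partition of unity.

**Theorem 1** ([KST, Theorem 1.1]). *Let $0\le\alpha\le1$. For every $\sigma\in M(\alpha n/2,\alpha n/2)$, the operator $\sigma(X,D)$ is of trace class, and*
$$\|\sigma(X,D)\|_{\mathcal I_1}\le C\,\|\sigma\|_{M(\alpha n/2,\,\alpha n/2)}$$
*with $C$ independent of $\sigma$.*

## 2. Earlier work and what is new

### Earlier proofs

The case $\alpha=0$, where the symbol space is $M^{1,1}$, was stated by Feichtinger and proved by Gröchenig [G].

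The only published proof of the full theorem that I know is the one in [KST, §3]. It introduces a modified Rihaczek distribution for each pair $(Q,Q')$. It proves a lower bound and derivative bounds for the Fourier transform of this distribution, uniformly in $(Q,Q')$. It then divides a cutoff by that transform and integrates by parts to bound the resulting multiplier on $L^1$. Finally, it identifies the rescaled and translated distributions as symbols of rank-one operators. Four preparatory lemmas are needed.

There are several related approaches.

- Arsu [A] uses the Cordes–Kato method, and Sobolev [So] uses localization and factorization. Their trace-class criteria assume Sobolev-type regularity above the endpoint of Theorem 1.
- For Weyl symbols with compact spectrum, Samuelsen [Sa] gives a short proof that the operator is in the Schatten class $\mathcal I_p$ exactly when the symbol is in $L^p$. It rests on a quantum version of Wiener's division lemma and does not track how the constant depends on the spectrum. Liu [L], improving a bound of Müller, obtains the constant $O(R^{2n+1+\varepsilon})$ for $p=1$ and spectrum in a ball of radius $R$. These results concern a different quantization and do not give Theorem 1.
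- One could also assemble a proof from the Birman–Solomyak inequality $\|p(X)q(D)\|_{\mathcal I_1}\lesssim\|p\|_{\ell^1(L^2)}\|q\|_{\ell^1(L^2)}$ [BS, Theorem 11.1]. One would reproduce each block by convolution with a tensor product $p\otimes q$, conjugate by phase-space translations, and estimate the lattice norms of $p$ and $q$. This leaves the main estimate inside the quoted theorem.

### What is new

The main contribution is the proof in Section 3. It reads a rank-one decomposition directly off (1). It uses no time-frequency distribution, division, derivative estimate, rescaling or earlier trace-class criterion. One fixed auxiliary function serves all blocks and all $\alpha$. The resulting block estimate, Proposition 4, holds for compact sets of arbitrary shape.

The same decomposition gives a stronger commutator theorem in a few more lines.

**Theorem 2.** *Let $0\le\alpha\le1$. For every Lipschitz function $a$ and every $\sigma\in M(\alpha n/2,\alpha n/2+1)$,*
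$$\|[\sigma(X,D),a]\|_{\mathcal I_1}\le C\,\|\nabla a\|_\infty\,\|\sigma\|_{M(\alpha n/2,\,\alpha n/2+1)}.$$

In [KST, Theorem 1.2] this is proved with the norm of $M(\alpha n/2,\alpha n+1)$ on the right. To my knowledge, Theorem 2 is new for $\alpha>0$. No exponent in either theorem can be lowered.

**Theorem 3.** *If the inequality of Theorem 1 holds with $\|\sigma\|_{M(s_1,s_2)}$ on the right for all Schwartz symbols, then $s_1,s_2\ge\alpha n/2$. If the inequality of Theorem 2 does, then $s_1\ge\alpha n/2$ and $s_2\ge\alpha n/2+1$.*

The individual ingredients are classical. Superposition of rank-one operators is also the principle behind [G] and [KST]. Localization to unit cells is used in [BS] and [So]. Localization by a band-limited function is familiar from $L^2$ estimates such as Boulkhemair's [Bo]. Fact (A) below is the simplest case of Nikol'skii's inequality.

## 3. Proof of Theorem 1

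We use two elementary facts.

**(A)** If $h\in L^1(\mathbb R^n)$ has spectrum in $\Omega$, then $\|h\|_2\le|\Omega|^{1/2}\|h\|_1$. This follows from Plancherel's theorem and $|\hat h|\le\|h\|_1$.

**(B)** The operator with kernel $u(x)v(y)$ has trace norm $\|u\|_2\|v\|_2$. Hence, for jointly measurable $u_t(x)$ and $v_t(y)$, the operator with kernel $\int u_t(x)v_t(y)\,dt$ has trace norm at most $\int\|u_t\|_2\|v_t\|_2\,dt$, whenever this is finite. This is the triangle inequality for an $\mathcal I_1$-valued integral, whose kernel is identified by Fubini's theorem.

Fix $w\in\mathcal S(\mathbb R^n)$ with spectrum in $B$ and $\int_Bw=1$. For example, take a multiple of $|\phi|^2$, where $\hat\phi\in C_c^\infty(\frac12B)$ and $\phi(0)\ne0$.

**Proposition 4.** *Let $E,F\subset\mathbb R^n$ be compact, and let $\sigma\in L^1(\mathbb R^{2n})$ have spectrum in $E\times F$. Then*
$$\|\sigma(X,D)\|_{\mathcal I_1}\le\|w\|_1\,|E+B|^{1/2}\,|F+B|^{1/2}\,\|\sigma\|_1.$$

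*Proof.* The two partial Fourier transforms of $\sigma$ are supported in $E\times\mathbb R^n$ and $\mathbb R^n\times F$. So, ignoring null sets, each $\sigma(\cdot,\xi)$ is integrable with spectrum in $E$, and each $\sigma(x,\cdot)$ is integrable with spectrum in $F$.

By (1), $K(x,y)=0$ unless $y-x\in F$. Thus $K(x,y)\neq0$ and $x-z\in B$ together force $y-z\in F+B$. Since $\int_Bw=1$, it follows that
$$K(x,y)=\int w(x-z)\,\mathbf 1_B(x-z)\,K(x,y)\,\mathbf 1_{F+B}(y-z)\,dz.$$
Substituting (1) on the right gives
$$K(x,y)=(2\pi)^{-n}\iint
\underbrace{e^{ix\cdot\xi}\,\mathbf 1_B(x-z)\,w(x-z)\,\sigma(x,\xi)}_{u_{z,\xi}(x)}\;
\underbrace{e^{-iy\cdot\xi}\,\mathbf 1_{F+B}(y-z)}_{v_{z,\xi}(y)}\,dz\,d\xi. \tag{3}$$

Clearly $\|v_{z,\xi}\|_2=|F+B|^{1/2}$. The product $w(\cdot-z)\sigma(\cdot,\xi)$ has spectrum in $E+B$, so by (A),
$$\|u_{z,\xi}\|_2\le\|w(\cdot-z)\sigma(\cdot,\xi)\|_2\le|E+B|^{1/2}\int|w(x-z)\,\sigma(x,\xi)|\,dx.$$
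Integrating in $z$ and $\xi$, we obtain
$$\iint\|u_{z,\xi}\|_2\|v_{z,\xi}\|_2\,dz\,d\xi\le\|w\|_1\,|E+B|^{1/2}\,|F+B|^{1/2}\,\|\sigma\|_1. \tag{4}$$
Now apply (B) to (3). ∎

*Proof of Theorem 1.* The block $\sigma_{Q,Q'}$ has spectrum in $\overline Q\times\overline{Q'}$. By (2), $|\overline Q+B|\lesssim(R_Q+1)^n\lesssim\langle\xi\rangle^{\alpha n}$ for every $\xi\in Q$. Proposition 4 therefore gives
$$\sum_{Q,Q'}\|\sigma_{Q,Q'}(X,D)\|_{\mathcal I_1}
\lesssim\sum_{Q,Q'}\langle x_Q\rangle^{\alpha n/2}\langle\xi_{Q'}\rangle^{\alpha n/2}\|\sigma_{Q,Q'}\|_1
=\|\sigma\|_{M(\alpha n/2,\,\alpha n/2)}.$$
So $\sum\sigma_{Q,Q'}(X,D)$ converges in $\mathcal I_1$. Since $\sum\sigma_{Q,Q'}=\sigma$ in $L^1$, testing against Schwartz functions shows that the sum is $\sigma(X,D)$. ∎

This completes the proof of the main theorem. The remaining sections prove the two additional results.

## 4. Commutators: proof of Theorem 2

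If $\xi,\eta\in Q$, then $|\eta|\le|\xi|+2R_Q\lesssim\langle\xi\rangle$, by (2) and $\alpha\le1$. By symmetry,
$$\langle\eta\rangle\asymp\langle\xi\rangle\qquad(\xi,\eta\in Q). \tag{5}$$

Put $L=\|\nabla a\|_\infty$. Since $a$ grows at most linearly, its commutator with a bounded operator $T$ is well defined by
$$\langle[T,a]f,g\rangle=\langle T(af),g\rangle-\langle Tf,\bar ag\rangle,\qquad f,g\in\mathcal S(\mathbb R^n). \tag{6}$$

First let $\sigma$ be as in Proposition 4. The kernel of $[\sigma(X,D),a]$ is $(a(y)-a(x))K(x,y)$. Write $a_z=a-a(z)$, so that $a(y)-a(x)=a_z(y)-a_z(x)$. By (3), this kernel equals
$$(2\pi)^{-n}\iint\Big(u_{z,\xi}(x)\,(a_zv_{z,\xi})(y)-(a_zu_{z,\xi})(x)\,v_{z,\xi}(y)\Big)\,dz\,d\xi.$$
Where $u_{z,\xi}\ne0$ we have $|a_z|\le L$. Where $v_{z,\xi}\ne0$ we have $|a_z|\le L(1+\max_{\eta\in F}|\eta|)$. Hence (B) and (4) give
$$\|[\sigma(X,D),a]\|_{\mathcal I_1}\le L\Big(2+\max_{\eta\in F}|\eta|\Big)\|w\|_1\,|E+B|^{1/2}\,|F+B|^{1/2}\,\|\sigma\|_1.$$

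Now let $\sigma\in M(\alpha n/2,\alpha n/2+1)$. Applying this bound to each block and using (5), we get
$$\|[\sigma_{Q,Q'}(X,D),a]\|_{\mathcal I_1}\lesssim L\,\langle x_Q\rangle^{\alpha n/2}\langle\xi_{Q'}\rangle^{\alpha n/2+1}\|\sigma_{Q,Q'}\|_1.$$
The series of these commutators therefore converges in $\mathcal I_1$, with the required bound. By (6), its sum is $[\sigma(X,D),a]$, because $\sum\sigma_{Q,Q'}(X,D)$ converges to $\sigma(X,D)$ in operator norm. ∎

## 5. Optimality: proof of Theorem 3

For $Q\in\mathcal Q$, put $\rho_Q=r_Q/2$ and choose $c_Q$ with $c_Q+\rho_QB\subset Q$. Since $\mathcal Q$ covers $\mathbb R^n$, (5) shows that the points $c_Q$ form an unbounded set. Define
$$h_Q(x)=e^{ic_Q\cdot x}\rho_Q^n\,w(\rho_Qx).$$
This function has spectrum in $Q$. Also $\|h_Q\|_1=\|w\|_1$, and $\|h_Q\|_2\asymp\langle c_Q\rangle^{\alpha n/2}$ by (2).

Take $\sigma(x,\xi)=h_Q(x)h_{Q'}(\xi)$. A block $\sigma_{P,P'}$ vanishes unless $P$ meets $Q$ and $P'$ meets $Q'$. So there are at most $n_0^2$ nonzero blocks, and their $L^1$ norms are uniformly bounded by Young's inequality. By (5),
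$$\|\sigma\|_{M(s_1,s_2)}\lesssim\langle c_Q\rangle^{s_1}\langle c_{Q'}\rangle^{s_2}. \tag{7}$$

The kernel of $\sigma(X,D)$ is $K(x,y)=(2\pi)^{-n}h_Q(x)\widehat{h_{Q'}}(y-x)$. The trace norm dominates the Hilbert–Schmidt norm, so
$$\|\sigma(X,D)\|_{\mathcal I_1}\ge\|K\|_2\asymp\langle c_Q\rangle^{\alpha n/2}\langle c_{Q'}\rangle^{\alpha n/2}. \tag{8}$$

The commutator with $a_j(x)=x_j$ has kernel $(y_j-x_j)K(x,y)$. If $|c_{Q'}|$ is large enough, then $|y-x|\asymp\langle c_{Q'}\rangle$ on the support of $K$, by (5). For such $Q'$,
$$\sum_{j=1}^n\|[\sigma(X,D),a_j]\|_{\mathcal I_1}\ge\big\||y-x|\,K\big\|_2\asymp\langle c_Q\rangle^{\alpha n/2}\langle c_{Q'}\rangle^{\alpha n/2+1}. \tag{9}$$

Compare (7) with (8) and (9). Fixing one such $Q'$ and letting $|c_Q|\to\infty$ gives the conditions on $s_1$. Fixing $Q$ and letting $|c_{Q'}|\to\infty$ gives the conditions on $s_2$. ∎
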